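\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbb I}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Random Continued Fractions at Every Irrational Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the continued fractions produced by random compositions of the maps $x\mapsto \pm N/x$ (mod 1). For fair signs we prove that the expansion of \emph{every} irrational number is almost surely normal if and only if the random numerator $N$ is not constant. In that case there is only one stationary measure, the Gauss--Kuzmin theorem holds uniformly in the starting point, and every algebraic irrational almost surely obeys the laws of Khinchin and L\'evy. These conclusions also hold for the Gauss--R\'enyi system with any bias, once other numerators are admitted with a small positive probability.
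\end{abstract}

\maketitle

\section{Introduction}
In 1940 Leighton (\cite{Lei40}) showed that the numerators of a continued fraction can be prescribed in advance. If one also prescribes signs, as in Perron's semi-regular expansions (\cite{Per13}), then an irrational $x\in(0,1)$ is developed as
\begin{equation}\label{q:cf}
x = \cfrac{N_1}{d_1 + \cfrac{\epsilon_1N_2}{d_2 + \cfrac{\epsilon_2N_3}{d_3+\ddots}}}.
\end{equation}
Here $N_n\in\mathbb N$ and $\epsilon_n\in\{-1,1\}$ are given, and the digit $d_n$ is found by rounding down if $\epsilon_n=1$ and up if $\epsilon_n=-1$. The remainders $x_n$ form the orbit of $x$ under the maps $x\mapsto\epsilon_nN_n/x$ (mod 1).

Regular continued fractions have $\epsilon_n=N_n=1$. The theorems of Gauss--Kuzmin, Khinchin and L\'evy describe their digits for Lebesgue typical $x$ (see \cite{Khi64}), and there are metric theories for constant and for periodic numerators (\cite{DKW13,DL21}). Such results give no information about a particular number. They fail for quadratic irrationals, and to our knowledge the statistics of the regular digits of $\pi$ or $\sqrt[3]2$ are unknown.

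Kalle, Kempton and Verbitskiy (\cite{KKV17}) took $N_n=1$ and chose the signs at random, which amounts to composing the Gauss and R\'enyi maps at random. Using Inoue's extension (\cite{Ino12}) of work of Pelikan and Morita (\cite{Pel84,Mor85}), they obtained an absolutely continuous stationary measure and proved limit theorems for it. This measure was studied further in \cite{BRS20,KMTV22,ST25}. Langeveld and Ralston (\cite{LR24}) took $\epsilon_n=1$ and drew the numerators from a second Gauss map, and they proved ergodicity and mixing. The digit statistics obtained in this way again concern almost every $x$.

In other parts of dynamics a finite amount of randomness is known to turn ``almost every point'' into ``every point''. This was proved for random walks on tori by Bourgain, Furman, Lindenstrauss and Mozes (\cite{BFLM11}) and on homogeneous spaces by Benoist and Quint (\cite{BQ11,BQ13}). For diffeomorphisms see \cite{BRH17,BZ26}. These theorems are about invertible maps. Without invertibility even the most basic regularity can fail: Goverse and Kleptsyn (\cite{GK26}) recently found smooth circle maps that have an atomic stationary measure although they have no common invariant measure. We know of no earlier theorem of Benoist--Quint type for continued fraction maps.

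In this article we prove such a theorem. Let the signs and the numerators in (\ref{q:cf}) be independent, with $\PP(\epsilon_n=1)=p\in(0,1)$ and with each $N_n$ distributed as a bounded random variable $N$. Suppose that
\begin{equation}\label{q:cases}
p=\tfrac12 \text{ and $N$ is not constant}, \qquad\text{or}\qquad 0<\PP(N>1)<\frac{\min\{p,1-p\}}{\max\{p,1-p\}}.
\end{equation}
We obtain the following results.
\begin{itemize}
\item There is exactly one stationary measure $\mu$ on the irrationals, and it is equivalent to Lebesgue measure (Theorem~\ref{t:unique}).
\item For every irrational $x$ the expansion (\ref{q:cf}) is almost surely normal. Deviations have exponentially small probability, uniformly in $x$ (Theorem~\ref{t:normal}).
\item The probability that $x_n\le t$ tends to $\mu([0,t])$, uniformly in $t$ and in the irrational starting point $x$ (Theorem~\ref{t:gk}).
\item Every algebraic irrational almost surely satisfies the laws of Khinchin and L\'evy (Theorem~\ref{t:levy}).
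\end{itemize}
The second and third statements need no Diophantine condition and apply, for instance, to $\pi-3$. Both sources of randomness are needed. If the numerator is constant, or if all signs are positive, then there are irrationals that are not normal for any outcome. So for fair signs the hypothesis is necessary as well as sufficient.

The starting point of the proof is arithmetic. Of two consecutive roundings at most one can create a given common factor, and this limits the cancellation in the matrices of the expansion, whatever $x$ is. We deduce that large digits are rare and that the possible orbits of a point spread out. Hochman's inverse theorem for entropy (\cite{Hoc14}) then rules out singular stationary measures. Several ideas are borrowed. The route from stationary measures to individual orbits is that of \cite{BQ13}, and the control of cusp excursions by a drift goes back to Eskin and Margulis (\cite{EM04}). The use of matrices of large determinant to produce entropy is in the spirit of Bourgain and Lindenstrauss (\cite{BL03}). Our linearisation of M\"obius maps is modelled on Hochman and Solomyak (\cite{HS17}), and we remove Ces\`aro averages with Foguel's zero-two law (\cite{Fog71}), as B\'enard did in \cite{Ben23}.

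Section 2 defines the random map and contains the estimates on common factors and large digits. Section 3 classifies the stationary measures. In Section 4 we derive the statements about individual numbers and give the counterexamples. Some open problems are collected in Section 5.

\section{The random map}

\subsection{Definition of the map}
Let $\II=(0,1)\setminus\mathbb Q$, let $\lambda$ be Lebesgue measure and write $\{y\}$ for the fractional part of $y$. For a non-zero integer $a$ define
\[ T_a:\II\to\II,\qquad T_ax=\{a/x\}.\]
These maps are continuous on $\II$, and $T_{-a}=1-T_a$. The map $T_1$ is the Gauss map, and $x\mapsto1-x$ conjugates $T_{-1}$ to the R\'enyi map.

Fix $0<p<1$ and a random variable $N$ that takes each value in a finite set $\mathcal N\subset\mathbb N$ with positive probability. Put $N_*=\max\mathcal N$ and $\theta=\max\{p,1-p\}$. Let $\omega=(a_n)_{n\ge1}$ with $a_n=\epsilon_nN_n$, where all $\epsilon_n$ and $N_n$ are independent, $\PP(\epsilon_n=1)=p$, $\PP(\epsilon_n=-1)=1-p$, and $N_n$ has the law of $N$. We regard $\PP$ as a measure on the sequence space $\Omega$, with shift $\sigma$, and let $\mathcal F_n$ be generated by $a_1,\dots,a_n$. The random map is
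\[ R:\Omega\times\II\to\Omega\times\II,\qquad R(\omega,x)=(\sigma\omega,T_{a_1}x).\]
We write $x_0=x$ and $x_n=T_{a_n}x_{n-1}$. For $\mathcal N=\{1\}$ this is the system of \cite{KKV17}.

The Markov operator is $Pf(x)=\EE f(x_1)$, and $P^n(x,\cdot)$ is the law of $x_n$. A probability measure $\mu$ on $\II$ is {\bf stationary} if $\mu P=\mu$, that is, if $\PP\otimes\mu$ is $R$-invariant. It is {\bf ergodic} if $\PP\otimes\mu$ is ergodic. The ergodic measures are the extreme stationary measures, and every stationary measure is an average of them (see \cite{Kif86}).

Logarithms are to base 2. For a prime $\ell$ put $k_\ell=\ord_\ell N$ and
\[ \gamma_\ell=\max_{j\ge1}\ \frac{\theta\,\EE\min\{j,k_\ell\}}{1+\theta\,\PP(k_\ell<j)}.\]
Our standing assumption, up to Section~\ref{s:exceptions}, is
\begin{equation}\label{q:B}
\sum_\ell\gamma_\ell\log\ell<\tfrac12\,\EE\log N.
\end{equation}
It forces $N_*\ge2$, and it is an open condition on $p$.

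\begin{lemma}\label{l:cases}
Each of the two conditions in (\ref{q:cases}) implies (\ref{q:B}).
\end{lemma}

\begin{proof}
Note that $\EE\log N=\sum_\ell\EE k_\ell\log\ell$, and consider only primes with $\EE k_\ell>0$. If $\theta=\frac12$, the quotient defining $\gamma_\ell$ is at most $\frac12\EE k_\ell$, with equality only if $k_\ell=j$ almost surely. If $N$ is not constant, then neither is some $k_\ell$, and (\ref{q:B}) follows. In the second case $\PP(k_\ell<j)\ge\PP(N=1)>2-1/\theta$. The denominator therefore exceeds $2\theta$, and $\gamma_\ell<\frac12\EE k_\ell$.
\end{proof}

The letters $c$ and $C$ denote positive constants that depend only on $p$ and the law of $N$ and may change from line to line. We often use Azuma's inequality: a supermartingale that starts at $0$ and has increments bounded by $b$ exceeds $s>0$ at time $n$ with probability at most $\exp(-s^2/2nb^2)$.

\subsection{Random continued fraction expansions}
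Put $d_n=\lfloor N_n/x_{n-1}\rfloor$ if $\epsilon_n=1$ and $d_n=\lceil N_n/x_{n-1}\rceil$ if $\epsilon_n=-1$. Then $d_n\ge N_n$, $d_n+\epsilon_n\ge N_n$ and
\[ x_{n-1}=\phi_n(x_n),\qquad\text{where}\quad\phi_n(y)=\frac{N_n}{d_n+\epsilon_ny}.\]
The map $\phi_n$ sends $[0,1]$ into $(0,1]$. We let matrices act on column vectors and as M\"obius maps, and set
\[ M_n=\begin{pmatrix}-\epsilon_nd_n&\epsilon_nN_n\\1&0\end{pmatrix},\qquad g_n=M_n\cdots M_1,\qquad D_n=|\det g_n|=N_1\cdots N_n.\]
The {\bf cylinder} $\Delta_n=\phi_1\circ\cdots\circ\phi_n([0,1])$ is mapped onto $[0,1]$ by $g_n$, and for the given $\omega$ its irrational points share their first $n$ digits. The $n$-th {\bf convergent} is $\rho_n=g_n^{-1}0\in\Delta_n$. For $r\in\Delta_n$ and $j\le n$ write $r_j=g_jr$. Then
\[ |g_n'(r)|=\prod_{j<n}\frac{N_{j+1}}{r_j^2}\ge D_n.\]
Almost surely $D_n\to\infty$, so $\rho_n\to x$ and (\ref{q:cf}) converges. We put $t_n=\log|g_n'(x)|$, which is increasing in $n$.

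\begin{lemma}\label{l:dist}
For $r,r'\in\Delta_n$ we have $|g_n'(r)/g_n'(r')|\le(1+n|r_n-r'_n|)^2$. If $n\ge2$ and $\epsilon_{n-1}=1$, the ratio is at most $4$.
\end{lemma}

\begin{proof}
The derivative of $g_n^{-1}$ at $y$ is a constant multiple of $(y-z_n)^{-2}$, where $z_n=g_n\infty$. Let $e_n$ be the distance from $z_n$ to $[0,1]$. It suffices to show that $e_n\ge1/n$, and that $e_n\ge1$ if $\epsilon_{n-1}=1$. We have $z_1=-\epsilon_1d_1$, so $e_1\ge1$, and $z_n=\epsilon_n(N_n/z_{n-1}-d_n)$. By induction $z_n<0$ if $\epsilon_n=1$, $z_n>1$ if $\epsilon_n=-1$, and $e_n\ge N_n(1-1/z_{n-1})>0$. If $z_{n-1}<0$ this gives $e_n\ge1$. If $z_{n-1}=1+e_{n-1}$ it gives $1/e_n\le1+1/e_{n-1}$.
\end{proof}

In particular
\begin{equation}\label{q:dist}
\frac1{n+1}\le\prod_{j<n}\frac{x_j}{r_j}\le n+1\qquad(r\in\Delta_n).
\end{equation}

\subsection{Common factors}
Let $v\in\mathbb Z^2$ be a primitive vector. Write $G_n(v)$ for the greatest common divisor of the coordinates of $g_nv$, and put
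\[ \Gamma_n(v)=\frac{G_n(v)^2}{D_n}.\]
For a fraction $r=u/w$ in lowest terms, $G_n(r)$ and $\Gamma_n(r)$ refer to $v=(u,w)$. The next proposition is the only place where the precise form of (\ref{q:B}) matters.

\begin{prop}\label{p:gcd}
There are constants $c_0,C>0$ such that for all $x\in\II$, all primitive $v$ and all $n\ge0$,
\[ \PP\big(\Gamma_n(v)\ge2^{-c_0n}\big)\le C2^{-c_0n}.\]
\end{prop}

\begin{proof}
Let $(u_n,w_n)=g_nv/G_n$. The matrix $M_{n+1}$ first sends this vector to $(N_{n+1}w_n,u_n)$ and then applies a matrix of determinant $\pm1$. So $G_{n+1}=G_n\gcd(N_{n+1},u_n)$. Moreover,
\[ u_{n+1}=\pm(U-d_{n+1}W),\qquad\text{where}\quad(U,W)=\frac{(N_{n+1}w_n,u_n)}{\gcd(N_{n+1},u_n)}\]
is primitive.

Fix a prime $\ell$, condition on $\mathcal F_n$ and put $j=\ord_\ell u_n$, which may be infinite. If $\ord_\ell N_{n+1}<j$, then $\ell$ divides $W$ and hence does not divide $u_{n+1}$. Otherwise $\ell$ does not divide $W$. The two values of $\epsilon_{n+1}$ give consecutive values of $d_{n+1}$, so at most one of them makes $u_{n+1}$ divisible by $\ell$. Thus
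\[ \PP(\ell\text{ divides }u_{n+1}\mid\mathcal F_n)\le\theta\,\PP(k_\ell\ge j).\]
Put $Z_{\ell,n}=\ord_\ell G_n+(\gamma_\ell/\theta)1_{\{\ell\mid u_n\}}$. If $j=0$, the conditional mean of $Z_{\ell,n+1}-Z_{\ell,n}$ is at most $\gamma_\ell$. If $j\ge1$, it is at most
\[ \EE\min\{j,k_\ell\}+\gamma_\ell\PP(k_\ell\ge j)-\frac{\gamma_\ell}\theta
=\gamma_\ell+\EE\min\{j,k_\ell\}-\frac{\gamma_\ell}\theta\big(1+\theta\,\PP(k_\ell<j)\big)\le\gamma_\ell.\]
The process $\sum_\ell Z_{\ell,n}\log\ell-\frac12\log D_n$ has bounded increments and stays within $C$ of $\frac12\log\Gamma_n(v)$. By (\ref{q:B}) the conditional means of its increments are at most $-c$. Azuma's inequality finishes the proof.
\end{proof}

\subsection{Large digits}
A large digit occurs when $x_n$ is close to $0$. To bound the frequency of this event we follow the approximation $0$ of $x_n$ backwards in time. Write $\den r$ for the denominator of a rational $r$ in lowest terms, and define the {\bf quality} of $r$ as an approximation to $y\in\II$ by
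\[ q(y,r)=\frac1{(\den r)^2\,|y-r|}.\]
By Legendre's theorem, $q(y,r)>2$ implies that $r$ is a regular convergent of $y$.

Let $r=u/w\in\Delta_n$ be in lowest terms. The second coordinate of $g_n(u,w)$ is $w\prod_{j<n}r_j$, and $|x_n-r_n|=|x-r|\prod_{j<n}N_{j+1}/(x_jr_j)$. Together with (\ref{q:dist}) this gives
\begin{equation}\label{q:quality}
q(x_n,r_n)=q(x,r)\,\Gamma_n(r)\prod_{j<n}\frac{x_j}{r_j}\le(n+1)\,\Gamma_n(r)\,q(x,r).
\end{equation}
Since $\Gamma_1\le N_*$, one step multiplies the quality by at most $2N_*$.

For fractions $r=u/w$ and $r'=u'/w'$ in lowest terms, with $\infty=1/0$, put $r\wedge r'=|uw'-u'w|$. The Farey graph joins $r$ and $r'$ when $r\wedge r'=1$; see \cite{BHS12} for its relation to continued fractions.

\begin{lemma}\label{l:index}
There is a constant $C_0$ such that if $\rho_n$ is the $i$-th regular convergent of $x$, then $i\le C_0(n+1)^2$.
\end{lemma}

\begin{proof}
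A fraction with denominator $w\ge2$ has a Farey neighbour with denominator at most $w/2$. Moving $r$ to $\infty$ by an element of $SL_2(\mathbb Z)$, we see that distinct $r$ and $r'$ are at distance at most $1+\log(r\wedge r')$. The columns of the adjugate $\adj g_j$ represent $g_j^{-1}\infty=\rho_{j-1}$ and $g_j^{-1}0=\rho_j$, so $\rho_{j-1}\wedge\rho_j\le D_j\le N_*^j$. As $\rho_0=0$, there is a path of length at most $C(n+1)^2$ from $\infty$ to $\rho_n$.

Let $\beta_0,\beta_1,\dots$ be the regular convergents. For odd $j<i$ the point $\beta_i$ lies strictly between the Farey neighbours $\beta_{j-1}$ and $\beta_j$. Farey edges do not cross, so a path from $\infty$ to $\beta_i$ meets each of these $\lfloor i/2\rfloor$ disjoint pairs.
\end{proof}

For $0\le k\le n$ put $r^n_k=g_k\rho_n$ and $q^n_k=q(x_k,r^n_k)$. Thus $r^n_n=0$ and $q^n_n=1/x_n$. We call the time $n$ {\bf old} if $q^n_k>2$ for all $0\le k\le n$. Otherwise $n$ is {\bf young}, and its {\bf age} is $A_n=n-k$, where $k\le n$ is the largest index with $q^n_k\le2$. Put
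\[ L_n=\log(2N_*/x_n).\]
For young $n$ we have $1/x_n\le2(2N_*)^{A_n}$, so
\begin{equation}\label{q:young}
L_n\le C(1+A_n).
\end{equation}

\begin{lemma}\label{l:young}
For all $x\in\II$ and $1\le j\le n$ we have $\PP(A_n=j\mid\mathcal F_{n-j})\le C2^{-cj}$.
\end{lemma}

\begin{proof}
Suppose that $A_n=j$ and put $k=n-j+1$. Then $2<q^n_k\le4N_*$. So $r^n_k$ is a regular convergent of $x_k$, and by Lemma~\ref{l:index} applied to $R^k(\omega,x)$ its index is at most $C_0j^2$. Since $q^n_n>2$, inequality (\ref{q:quality}) for $R^k(\omega,x)$ gives $\Gamma_{j-1}(r^n_k)>1/(2N_*j)$. Given $\mathcal F_k$ there are at most $Cj^2$ candidates for $r^n_k$. For large $j$, Proposition~\ref{p:gcd} bounds the probability for each of them by $C2^{-c_0j}$. For small $j$ there is nothing to prove.
\end{proof}

Old times can carry arbitrarily large digits, for example when $x$ is a Liouville number. We show that there are very few of them. Let $\mathcal G_m$ be the event that $\Gamma_n(r)\le2^{-c_0n}$ for all $m\le n<2m$ and all regular convergents $r$ of $x$ of index at most $4C_0m^2$. Let $Y_m$ be the sum of $L_n$ over the young times $n<2m$. By Proposition~\ref{p:gcd}, Lemma~\ref{l:young} and (\ref{q:young}),
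\begin{equation}\label{q:GY}
\PP(\Omega\setminus\mathcal G_m)\le C2^{-cm},\qquad\EE Y_m\le Cm.
\end{equation}

If $r^n_{k+1}=u/w$, then $r^n_k=N_{k+1}w/(d_{k+1}w+\epsilon_{k+1}u)$. Also $r^n_k\ge x_k/2$ by (\ref{q:dist}). Hence for $k<n$,
\begin{equation}\label{q:den}
\log\den r^n_k\le L_k+\cdots+L_{n-1},\qquad 0\wedge r^n_k\le N_*\den r^n_{k+1}.
\end{equation}

\begin{lemma}\label{l:old}
On $\mathcal G_m$ the number of old times in $[m,2m)$ is at most $C(1+Y_m/m)$.
\end{lemma}

\begin{proof}
Let $n<n'$ be consecutive old times in $[m,2m)$. The points $\rho_n$ and $\rho_{n'}$ are distinct, because $r^{n'}_n>0$. By Lemma~\ref{l:index} both are among the convergents in the definition of $\mathcal G_m$. Therefore
\[ 0\wedge r^{n'}_n=g_n\rho_n\wedge g_n\rho_{n'}=\frac{D_n\,(\rho_n\wedge\rho_{n'})}{G_n(\rho_n)\,G_n(\rho_{n'})}\ge2^{c_0m}.\]
By (\ref{q:den}) we get $\sum_{n<j<n'}L_j\ge c_0m-\log N_*$, and all times in this sum are young. Adding over the consecutive pairs proves the lemma for large $m$. For small $m$ it is trivial.
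\end{proof}

\begin{prop}\label{p:cusp}
For all $x\in\II$, $M\ge2$ and $0<s<1$,
\[ \frac1M\sum_{n<M}\PP(x_n<s)\le Cs^c+C\,\frac{\log M}M.\]
\end{prop}

\begin{proof}
By (\ref{q:young}) and Lemma~\ref{l:young}, the probability that $n$ is young and $x_n<s$ is at most $Cs^c$. By (\ref{q:GY}) and Lemma~\ref{l:old}, the expected number of old times in $[m,2m)$ is at most $C$. Now let $m$ run through the powers of $2$.
\end{proof}

\section{Stationary measures}

Up to the end of Section~\ref{s:growth}, $\mu$ is an arbitrary ergodic stationary measure, possibly atomic. Integrating Proposition~\ref{p:cusp} over $x$ and letting $M\to\infty$ gives $\mu((0,s))\le Cs^c$. Stationarity and $T_{-a}=1-T_a$ give $\mu((1-s,1))\le\frac\theta{1-\theta}\mu((0,s))$. So $\log x$ and $\log(1-x)$ are integrable, and
\[ \chi_0=\int\log\frac1x\,d\mu(x),\qquad\chi=\EE\log N+2\chi_0\]
are finite and positive. By the Birkhoff Ergodic Theorem, for $(\PP\otimes\mu)$-a.e.~$(\omega,x)$,
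\begin{equation}\label{q:birkhoff}
\frac{t_n}n\to\chi,\qquad\frac1n\sum_{j<n}\log\frac1{x_j}\to\chi_0,\qquad\frac1n\log\min\{x_n,1-x_n\}\to0.
\end{equation}
Let $X$ be a random point with law $\mu$, independent of $\omega$, and let $X_n$ be its orbit. Each $X_n$ has law $\mu$. We write $H$ for Shannon entropy and $[y]_i=\lfloor2^iy\rfloor$. Dyadic intervals of length $2^{-i}$ are said to have {\bf level} $i$.

\subsection{Separation of orbits}

\begin{lemma}\label{l:dioph}
There is a $\tau>0$ such that for $\mu$-a.e.~$x$ there is a $c_x>0$ with $|x-r|\ge c_x(\den r)^{-\tau}$ for all rational $r$.
\end{lemma}

\begin{proof}
Fix $(\omega,x)$ satisfying (\ref{q:birkhoff}) and let $n$ be large. By Lemma~\ref{l:dist}, $\Delta_n$ contains the interval around $x$ of radius $\min\{x_n,1-x_n\}2^{-t_n}(n+1)^{-2}\ge2^{-2\chi n}$. If $r=u/w\in\Delta_n$, then $w\prod_{j<n}r_j$ is a positive integer, so (\ref{q:dist}) gives $w>2^{\chi_0n/2}$. We can therefore take $\tau=4\chi/\chi_0$.
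\end{proof}

\begin{prop}\label{p:sep}
There are $K\in\mathbb N$ and $c_1>0$ such that $H([X_n]_{Kn}\mid X)\ge c_1n$ for all large $n$.
\end{prop}

\begin{proof}
First we bound the atoms of the law of $g_n$. Let $g$ be an invertible integer matrix. The Smith normal form provides a primitive $v$ with $\gcd(gv)^2\ge|\det g|$. The ratio of the two sides is the same for all integer matrices proportional to $g$, so Proposition~\ref{p:gcd} gives
\begin{equation}\label{q:atom}
\PP(g_n\text{ is proportional to }g)\le C2^{-c_0n}.
\end{equation}

Since $\|M_j\|\le C/x_{j-1}$, by (\ref{q:birkhoff}) there is a $C_1$ such that for $\mu$-a.e.~$x$ the entries of $g_n$ are bounded by $B=2^{C_1n}$ with probability tending to $1$. Fix such an $x$ that also satisfies Lemma~\ref{l:dioph}, fix an integer $K>C_1(8+4\tau)$, and let $n$ be large. For a dyadic interval $I$ of level $Kn$, let $\mathcal M$ be the set of possible values $g$ of $g_n$ with entries bounded by $B$ and with $gx\in I$. We claim that $\mathcal M$ meets at most $n^C$ classes of proportional matrices.

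Fix $\bar g\in\mathcal M$, and for $g\in\mathcal M$ put
\[ F_g(y)=\det\Big(g\begin{pmatrix}y\\1\end{pmatrix},\ \bar g\begin{pmatrix}y\\1\end{pmatrix}\Big).\]
This is an integer polynomial of degree at most $2$ with coefficients bounded by $4B^2$. It vanishes identically only if $g$ is proportional to $\bar g$. Since $gx,\bar gx\in I$, we have $|F_g(x)|\le4B^22^{-Kn}$.

Suppose that $F_g\ne0$ is a product of two integer polynomials of degree at most $1$. Their coefficients are $O(B^2)$, so Lemma~\ref{l:dioph} gives $|F_g(x)|\ge c'_xB^{-4\tau}$, contrary to the choice of $K$. So each non-zero $F_g$ is an irreducible quadratic. The resultant of two of them is an integer of the form $EF_g+E'F_{g'}$, where $E$ and $E'$ are linear with coefficients $O(B^6)$. Evaluating at $x$ shows that it is $O(B^82^{-Kn})$, and hence zero. Thus either all $F_g$ vanish, and the claim holds, or they have a common root $\xi$ of degree $2$ over $\mathbb Q$.

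In the second case $(\xi,1)$ is an eigenvector of the integer matrix $(\adj\bar g)g$ for each $g\in\mathcal M$. The eigenvalue $\alpha$ is an algebraic integer in $\mathbb Q(\xi)$. It determines $g$, because the conjugate vector is an eigenvector for the conjugate eigenvalue. The norm of $\alpha$ is, up to sign, a product of $2n$ elements of $\mathcal N$, which leaves at most $n^C$ possibilities for the ideal $(\alpha)$. Both conjugates of $\alpha$ are $O(B^2)$, and so both are at least $cB^{-2}$ in absolute value. A quadratic field has at most six roots of unity, and a fundamental unit is at least $\frac{1+\sqrt5}2$. So each ideal has $O(C_1n)$ such generators. This proves the claim.

By (\ref{q:atom}), on an event of probability at least $\frac12$ each value of $[x_n]_{Kn}$ has probability at most $Cn^C2^{-c_0n}$. Hence $\liminf\frac1nH([x_n]_{Kn})\ge c_0/2$ for $\mu$-a.e.~$x$. Fatou's lemma gives the proposition with $c_1=c_0/3$.
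\end{proof}

\subsection{Components of a singular measure}
For a probability measure $\eta$ let $H(\eta,k)$ be the entropy of $[Y]_k$, where $Y$ has law $\eta$. Suppose that $\eta$ lives on $[0,1)$. A random {\bf component} of level $i$ is obtained by choosing a dyadic interval $I$ of level $i$ with probability $\eta(I)$, conditioning $\eta$ on $I$ and rescaling $I$ to $[0,1)$. A component $\eta'$ is {\bf $(\varepsilon,m)$-uniform} if $H(\eta',m)>(1-\varepsilon)m$ and {\bf $(\varepsilon,m)$-atomic} if $H(\eta',m)<\varepsilon m$. Let $u_i(\eta)$ be the probability that a component of level $i$ is $(\varepsilon,m)$-uniform.

\begin{lemma}\label{l:porous}
Suppose that $\mu$ is singular with respect to $\lambda$. For each $\beta>0$ there is an $m$ such that for all sufficiently small $\varepsilon>0$,
\[ \limsup_{M\to\infty}\frac1M\sum_{i=1}^Mu_i(\mu)\le\beta.\]
\end{lemma}

\begin{proof}
Let $B\ge2$, and let $I$ be the dyadic interval of level $i$ that contains $X$. Say that $i$ is {\bf matched} with $n$ if $I\subseteq\Delta_n$ and $B^{-1}\le2^{-i}|g_n'|\le B$ on $I$. This event depends only on $\omega$ and $I$. It implies $|i-t_n|\le\log B$, so each $n$ is matched with at most $3\log B$ levels.

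We first choose $B$ so that most levels are matched. Fix $b>0$ with $\mu([b,1-b])>0$. Call $n\ge2$ {\bf regular} if $\epsilon_{n-1}=1$ and $X_n\in[b,1-b]$. For regular $n$, Lemma~\ref{l:dist} bounds the distortion of $g_n$ by $4$, so $\Delta_n$ contains the interval of radius $b2^{-t_n}/4$ around $X$. Put $b'=\log(4/b)$. If $B=2^{b'+b''+2}$ with $b''\ge1$, then every level in $[t_n+b',t_n+b'+b'']$ is matched with $n$.

The regular times $n_1<n_2<\cdots$ are, up to a shift by $2$, the visits of the $R$-orbit to a set of positive measure. Put $s_j=t_{n_{j+1}}-t_{n_j}$. Apart from finitely many initial levels, at most $\sum s_j1_{\{s_j>b''\}}$ levels up to $M$ are not matched in this way, the sum being over $j$ with $t_{n_j}\le M$. By Kac's formula, $s_j$ is an integrable observable along the orbit of the ergodic induced map, and its mean is positive. So by the Birkhoff Ergodic Theorem we can fix $b''$ such that almost surely the upper density of these levels is less than $\beta/2$. Also, almost surely for large $M$, the inequality $t_n\le M$ implies $n\le2M/\chi$. Hence for large $M$ the expected number of levels $i\le M$ that are matched with no $n\le2M/\chi$ is at most $\beta M/2$.

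Let $0<\kappa\le1/(4B)$. As $\mu$ is singular, there is a finite union $E$ of intervals with $\lambda(E)<\kappa$ and $\mu(E)>1-\kappa$. Let $e$ be the number of these intervals. Take $m$ with $2e2^{-m}\le\frac18$, and let $\varepsilon\le1/(64m)$. By Pinsker's inequality, an $(\varepsilon,m)$-uniform measure gives mass at most $\frac14+\frac18+\sqrt{\varepsilon m}\le\frac12$ to any union of $e$ intervals of total length at most $\frac14$.

Let $\mathcal U_{i,n}$ be the event that $i$ is matched with $n$ and that the component of $\mu$ on $I$ is $(\varepsilon,m)$-uniform. On this event $I\cap g_n^{-1}E$ is a union of at most $e$ intervals, of relative length at most $B\kappa\le\frac14$. Given $\omega$ and $I$, the law of $X$ is $\mu$ conditioned on $I$. So conditionally on $\mathcal U_{i,n}$ we have $X_n\notin E$ with probability at least $\frac12$. Since $X_n$ has law $\mu$,
\[ \sum_i(\PP\otimes\mu)(\mathcal U_{i,n})\le2\cdot3\log B\cdot(1-\mu(E))\le6\kappa\log B.\]
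Therefore $\sum_{i\le M}u_i(\mu)\le\beta M/2+(2M/\chi+1)\,6\kappa\log B$ for large $M$. It remains to choose $\kappa$ small.
\end{proof}

\subsection{Growth of entropy}\label{s:growth}
We use the following theorem.

\begin{theorem}[Hochman, \cite{Hoc14} Theorem 2.7]\label{t:hochman}
For each $\varepsilon>0$ and $m\in\mathbb N$ there is a $\delta>0$ such that the following holds for all large $k$. If $\eta$ and $\zeta$ are probability measures on $[0,1)$ with $H(\eta*\zeta,k)<H(\eta,k)+\delta k$, then there are disjoint sets $\mathcal I,\mathcal J\subseteq\{1,\dots,k\}$ with $|\mathcal I\cup\mathcal J|>(1-\varepsilon)k$ such that
\begin{itemize}
\item for $i\in\mathcal I$, a component of $\eta$ of level $i$ is $(\varepsilon,m)$-uniform with probability greater than $1-\varepsilon$;
\item for $i\in\mathcal J$, a component of $\zeta$ of level $i$ is $(\varepsilon,m)$-atomic with probability greater than $1-\varepsilon$.
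\end{itemize}
\end{theorem}

We may assume that $\delta\le1$. It is convenient to turn the theorem into an inequality that can be averaged. In this subsection the constants implied by $O(\cdot)$ are absolute.

\begin{lemma}\label{l:linear}
Let $\varepsilon\le\frac12$. For all large $k$ and all probability measures $\eta,\zeta$ on $[0,1)$,
\[ H(\eta*\zeta,k)\ge H(\eta,k)+\delta\Big(H(\zeta,k)-2\sum_{i=1}^ku_i(\eta)-4\varepsilon k\Big)-O(1).\]
\end{lemma}

\begin{proof}
The bracket is at most $k$, and $H(\eta*\zeta,k)\ge H(\eta,k)-O(1)$ by concavity. So it is enough to show that the bracket is not positive when the hypothesis of Theorem~\ref{t:hochman} holds. In that case $|\mathcal I|\le2\sum_iu_i(\eta)$. The difference $H(\zeta,i+m)-H(\zeta,i)$ is the mean entropy of a component of level $i$. It is at most $2\varepsilon m$ for $i\in\mathcal J$ and at most $m$ for all $i$. Its sum over $1\le i\le k$ is at least $m(H(\zeta,k)-m)$. Thus $H(\zeta,k)\le m+3\varepsilon k+|\mathcal I|$, which suffices for $k\ge m/\varepsilon$.
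\end{proof}

\begin{prop}\label{p:ac}
Every ergodic stationary measure is absolutely continuous.
\end{prop}

\begin{proof}
The operator $P$ preserves absolute continuity and total mass, so it fixes the absolutely continuous part of $\mu$. By ergodicity $\mu$ is either absolutely continuous or singular. Suppose that it is singular, and put $h(s)=H(\mu,\lfloor s\rfloor)$. We will find $c_2>0$ such that for all large $n$,
\begin{equation}\label{q:gain}
h(Kn)+h(\chi n)\ge h\big((K+\chi)n\big)+c_2n.
\end{equation}
This is impossible. Indeed, let $\alpha=\limsup h(s)/s\in[0,1]$. Since $0\le h(s+1)-h(s)\le1$, dividing (\ref{q:gain}) by $n$ and taking upper limits gives $(K+\chi)\alpha\ge(K+\chi)\alpha+c_2$.

Apply Lemma~\ref{l:porous} with $\beta=c_1/(8(K+\chi+1))$ to obtain $m$ and $\varepsilon\le\min\{\frac12,c_1/(16K)\}$. Let $\delta$ be given by Theorem~\ref{t:hochman}. A large integer $k$ and a small $\kappa\in(0,1)$ will be fixed at the end, and terms $o(n)$ may depend on all these parameters. Put
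\[ J=\lceil Kn/k\rceil,\qquad i_j=\lceil(\chi+\kappa)n\rceil+jk\quad(0\le j\le J).\]

\emph{Step 1: fixing the derivative.} Let $\mathcal S$ be the set of numbers $\pm(1+2^{-k})^l$, $l\in\mathbb Z$, with absolute value between $2^{(\chi-\kappa)n}$ and $2^{(\chi+\kappa)n}$. Let $I$ be the dyadic interval of level $i_0$ containing $X$. Suppose that $I\subseteq\Delta_n$ and that for some $s\in\mathcal S$ we have $|g_n'/s-1|\le2^{1-k}$ on $I$. Then let $\Lambda$ be the least such $s$ and put $\psi=g_n/\Lambda$. In all other cases put $\Lambda=0$ and let $\psi$ be the identity. Both $\Lambda$ and $\psi$ are functions of $\omega$ and $[X]_{i_0}$, and $H(\Lambda)=o(n)$.

The probability that $\Lambda=0$ tends to $0$. Indeed, with probability tending to $1$ we have $|t_n-\chi n|\le\kappa n/2$ and $\frac1n\le X_n\le1-\frac1n$. Consider the preimage under $g_n$ of the interval of radius $n^{-2}$ around $X_n$. By Lemma~\ref{l:dist} the distortion of $g_n$ on it is at most $(1+2/n)^2$. So it contains the interval of radius $2^{-t_n}/(9n^2)$ around $X$, and hence $I$, when $n$ is large.

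\emph{Step 2: two entropies.} Put $Y=\psi(X)$ and
\[ \mathcal E=H\big([Y]_{i_J}\mid[Y]_{i_0},[X]_{i_0},\Lambda\big),\qquad\mathcal E'=H\big([Y]_{i_J}\mid[Y]_{i_0},X,\Lambda\big).\]
The event $\Lambda=0$ contributes $o(n)$ to the entropies compared in this step, since they are at most linear in $n$. For a given $\Lambda\ne0$ we have $X_n=\Lambda Y$. Then $[X_n]_{Kn}$ leaves $O(2^{2\kappa n+k})$ possibilities for $[Y]_{i_J}$, so
\begin{equation}\label{q:upper}
\mathcal E\le h(Kn)+2\kappa n+o(n).
\end{equation}
Conversely, $[Y]_{i_J}$ leaves $O(1)$ possibilities for $[X_n]_{Kn}$, while $[Y]_{i_0}$ takes $O(2^{2\kappa n})$ values. Proposition~\ref{p:sep} therefore gives
\begin{equation}\label{q:lower}
\mathcal E'\ge H([X_n]_{Kn}\mid X)-H(\Lambda)-2\kappa n-o(n)\ge c_1n-2\kappa n-o(n).
\end{equation}

\emph{Step 3: one block of levels.} Fix $0\le j<J$. Let $\bar X$ be the left endpoint of the dyadic interval of level $i_j$ containing $X$, and put $V=\psi(\bar X)$. Since $|\psi'-1|\le2^{1-k}$ on $I$,
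\begin{equation}\label{q:lin}
|Y-V-(X-\bar X)|\le2\cdot2^{-i_{j+1}}.
\end{equation}
Let $\mathcal B=([X]_{i_j},\Lambda,[V]_{i_j})$. Once $[X]_{i_j}$ is given, $\Lambda$ and $V$ depend on $\omega$ alone. So $X$ and $V$ are independent given $\mathcal B$. Rescale their conditional laws from their intervals of level $i_j$ to $[0,1)$. For $X$ we obtain a component $\eta$ of $\mu$ of level $i_j$, and for $V$ some measure $\zeta$. By (\ref{q:lin}), $\mathcal B$ leaves $O(1)$ possibilities for $[Y]_{i_j}$, and
\[ H\big([Y]_{i_{j+1}}\mid[Y]_{i_j},[X]_{i_0},\Lambda\big)\ge H\big([Y]_{i_{j+1}}\mid\mathcal B\big)-O(1)\ge\EE H(\eta*\zeta,k)-O(1).\]
Here $\EE$ averages over $\mathcal B$. We have $\EE H(\eta,k)=h(i_{j+1})-h(i_j)$ and $\EE u_i(\eta)=u_{i_j+i}(\mu)$. By conditional independence, and then by (\ref{q:lin}),
\[ \EE H(\zeta,k)=H\big([V]_{i_{j+1}}\mid[V]_{i_j},X,\Lambda\big)=H\big([Y]_{i_{j+1}}\mid[Y]_{i_j},X,\Lambda\big)+O(1).\]

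\emph{Step 4: summation.} Apply Lemma~\ref{l:linear} in each block and sum over $j$. The chain rule gives
\[ \mathcal E\ge h(i_J)-h(i_0)+\delta\Big(\mathcal E'-2\sum_{i\le i_J}u_i(\mu)-4\varepsilon Jk\Big)-O(J).\]
By the choice of $\beta$ and $\varepsilon$, each of the two terms subtracted in the bracket is at most $c_1n/4+o(n)$. Also $h(i_J)\ge h((K+\chi)n)$ and $h(i_0)\le h(\chi n)+\kappa n+2$. With (\ref{q:upper}) and (\ref{q:lower}) we obtain
\[ h(Kn)+h(\chi n)-h\big((K+\chi)n\big)\ge\Big(\frac{\delta c_1}2-5\kappa-O\Big(\frac Kk\Big)\Big)n-o(n).\]
For large $k$ and small $\kappa$ this is (\ref{q:gain}).
\end{proof}

\subsection{Existence and uniqueness}
Fix an element $b\ge2$ of $\mathcal N$.

\begin{lemma}\label{l:uniq}
For $l\ge1$ there is at most one absolutely continuous probability measure fixed by $P^l$, and such a measure is equivalent to $\lambda$.
\end{lemma}

\begin{proof}
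Let $\eta$ be a finite non-zero absolutely continuous measure with $\eta P^l=\eta$, and let $F$ be the set where its density is positive. Take an irrational density point $x$ of $F$ and the sequence $\omega=(b,b,\dots)$. Since $\eta$ dominates a positive multiple of $\eta\circ T_b^{-ln}$, the set $F$ contains $g_{ln}(F\cap\Delta_{ln})$ up to a null set. The cylinders shrink to $x$ and have distortion at most $4$, so $\lambda(F)=1$. If $\eta_1\ne\eta_2$ were two such probability measures, then $(\eta_1-\eta_2)^+$ would be non-zero and fixed by $P^l$, but not equivalent to $\lambda$.
\end{proof}

\begin{theorem}\label{t:unique}
Assume (\ref{q:B}). There is exactly one stationary measure $\mu$ on $\II$, and it is equivalent to $\lambda$. For each bounded continuous $f:\II\to\mathbb R$,
\begin{equation}\label{q:cesaro}
\lim_{M\to\infty}\ \sup_{x\in\II}\Big|\frac1M\sum_{n<M}P^nf(x)-\int f\,d\mu\Big|=0.
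\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{p:ac}, Lemma~\ref{l:uniq} and the ergodic decomposition there is at most one stationary measure, and it is equivalent to $\lambda$. Let $y_M\in\II$ be arbitrary and let $\eta$ be a weak limit point on $[0,1]$ of the measures $\eta_M=\frac1M\sum_{n<M}P^n(y_M,\cdot)$. Proposition~\ref{p:cusp} gives $\eta(\{0\})=0$.

We show that $\eta(\{r\})=0$ for all rational $r\in(0,1]$, by induction on $\den r$. As $y\in\II$ tends to $r$, the points $T_by$ accumulate only on a finite set $S$. If $r=1$, then $S=\{0\}$. If $r<1$ and $b/r$ is an integer, then $S=\{0,1\}$. Otherwise $S$ consists of the fractional part of $b/r$, whose denominator is less than $\den r$. In each case $\eta(S)=0$ by induction. For every Borel set $E$ we have $\PP(a_1=b)\,\eta_M(T_b^{-1}E)\le\eta_M(E)+1/M$. Taking for $E$ small neighbourhoods of $S$ gives $\eta(\{r\})=0$.

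So $\eta(\II)=1$, and the convergence also holds against bounded continuous functions on $\II$. Since $P$ preserves this class of functions, $\eta$ is stationary. This proves existence, and (\ref{q:cesaro}) follows because the $y_M$ were arbitrary.
\end{proof}

From now on $\mu$ denotes this measure.

\section{Properties of the continued fractions}

\subsection{Normality}
We call the expansion of $(\omega,x)$ {\bf normal} if each finite block of triples $(\epsilon_n,N_n,d_n)$ occurs in it with a limiting frequency, equal to the $(\PP\otimes\mu)$-measure of the set of pairs whose expansion starts with that block. This measure is positive for each block that occurs in some expansion.

\begin{theorem}\label{t:normal}
Assume (\ref{q:B}). Let $F:\Omega\times\II\to\mathbb R$ be bounded and continuous, and let it depend on only finitely many coordinates of $\omega$. For each $\varepsilon>0$ there are $B,\kappa>0$ such that for all $x\in\II$ and $n\ge1$,
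\begin{equation}\label{q:ld}
\PP\Big(\Big|\frac1n\sum_{k<n}F\big(R^k(\omega,x)\big)-\int F\,d(\PP\otimes\mu)\Big|>\varepsilon\Big)\le B2^{-\kappa n}.
\end{equation}
In particular, for every $x\in\II$, almost surely the expansion of $(\omega,x)$ is normal and the sequence $(x_n)$ is equidistributed with respect to $\mu$.
\end{theorem}

\begin{proof}
Suppose that $F$ depends on $a_1,\dots,a_l$, and put $f(x)=\EE F(\cdot,x)$. By (\ref{q:cesaro}) there is an $M>l$ such that $l\sup|F|\le\varepsilon M/4$ and such that $\sum_{j<M-l}P^jf$ is everywhere within $\varepsilon M/4$ of $M\int f\,d\mu$. The sums
\[ S_i=\sum_{j<M-l}F\big(R^{iM+j}(\omega,x)\big)\]
are bounded and $\mathcal F_{(i+1)M}$-measurable, and $\EE(S_i\mid\mathcal F_{iM})=\sum_{j<M-l}P^jf(x_{iM})$. The terms left out of these sums contribute at most $\varepsilon n/4+M\sup|F|$. Azuma's inequality for $\sum_i(S_i-\EE(S_i\mid\mathcal F_{iM}))$ now gives (\ref{q:ld}).

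The indicator function of a block is locally constant on $\Omega\times\II$, and so is that of an interval with rational endpoints. The last statement follows from the Borel--Cantelli lemma.
\end{proof}

\begin{remark}
For rational $x$ the expansion is a randomised Euclidean algorithm, which stops when $x_k=0$. If $F$ is the indicator of a block of length $l$, then (\ref{q:ld}) also bounds the probability that the algorithm is still running after $n+l$ steps and that the frequency deviates by more than $\varepsilon$. Indeed, an irrational close enough to $x$ has the same first $n+l$ digits in each of these finitely many runs. So long runs have typical digits with high probability on every input.
\end{remark}

\subsection{The Gauss--Kuzmin theorem}
To remove the average from (\ref{q:cesaro}) we use two words of different lengths with the same effect. The identity behind this is a variant of the insertion rule for semi-regular continued fractions (see \cite{Kra91}). Norms below are operator norms on the bounded functions on $\II$.

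\begin{lemma}\label{l:zerotwo}
We have $\|P^n-P^{n+2}\|\to0$.
\end{lemma}

\begin{proof}
Let $U$ be the set of $x\in\II$ for which both $s=T_bx$ and $s'=\{1/s\}$ are less than $1/(b+1)$. It is non-empty, open and closed in $\II$. For $x\in U$ the words $(b,b,b)$ and $(-b,b,-b,b,b)$ produce the orbits
\[ x\mapsto s\mapsto bs'\mapsto\Big\{\frac1{s'}\Big\}\qquad\text{and}\qquad x\mapsto1-s\mapsto\frac{bs}{1-s}\mapsto1-s'\mapsto\frac{bs'}{1-s'}\mapsto\Big\{\frac1{s'}\Big\}.\]
By (\ref{q:cesaro}) there is an $M$ such that each $x\in\II$ satisfies $P^n(x,U)\ge\mu(U)/2$ for some $n<M$. For this $n$ the measures $P^{n+3}(x,\cdot)$ and $P^{n+5}(x,\cdot)$ dominate a common measure of mass $\kappa>0$, with $\kappa$ independent of $x$. Applying $P^{M-n}$, we obtain a positive operator $S$ with $S1=\kappa$, $S\le P^{M+3}$ and $S\le P^{M+5}$.

The rest is Foguel's argument (\cite{Fog71}). Put $W=P^{M+5}$ and $A=\frac12(1+P^2)$, and note that they commute. Since $W\ge S$ and $W\ge SP^2$, we can write $W=SA+Q$ with $Q\ge0$ and $\|Q\|\le1-\kappa$. By induction $W^l=S_lA+Q^l$, where $S_1=S$ and $S_{l+1}=S_lW+Q^lS$. Each $S_l$ is positive, and $S_l1\le1$. From $S_l^jA^jW^l=S_l^jW^lA^j$ a second induction gives
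\[ \|W^{jl}-S_l^jA^j\|\le j(1-\kappa)^l.\]
The binomial expansion of $A^j$ shows that $\|A^j(1-P^2)\|\le Cj^{-1/2}$. The sequence $\|P^n(1-P^2)\|$ is non-increasing, so its limit is at most $Cj^{-1/2}+2j(1-\kappa)^l$. Let $l\to\infty$ and then $j\to\infty$.
\end{proof}

\begin{theorem}\label{t:gk}
Assume (\ref{q:B}). Then
\[ \lim_{n\to\infty}\ \sup_{x\in\II}\ \sup_{0\le t\le1}\big|\PP(x_n\le t)-\mu([0,t])\big|=0.\]
\end{theorem}

\begin{proof}
For fixed $M$, Lemma~\ref{l:zerotwo} shows that $\frac12(P^n+P^{n+1})-P^n\frac1{2M}\sum_{i<2M}P^i$ tends to $0$ in norm. By (\ref{q:cesaro}) it follows that $\frac12(P^nf+P^{n+1}f)\to\int f\,d\mu$ uniformly, for each bounded continuous $f$. Let $y_n\in\II$ be arbitrary and let $\eta$ be a weak limit point of $P^n(y_n,\cdot)$ on $[0,1]$. Then $\eta\le2\mu$, so $\eta$ is absolutely continuous. Lemma~\ref{l:zerotwo} gives $\eta P^2=\eta$, and Lemma~\ref{l:uniq} gives $\eta=\mu$. The convergence is uniform in $t$ because $\mu$ has no atoms.
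\end{proof}

\subsection{The laws of Khinchin and L\'evy}
These laws involve unbounded functions, so the size of the rare large digits now matters.

\begin{lemma}\label{l:tail}
For each $x\in\II$, almost surely, for all $J\ge0$,
\[ \limsup_{M\to\infty}\frac1M\sum_{\substack{n<M\text{ young}\\A_n\ge J}}(1+A_n)\le C2^{-cJ}.\]
Moreover, $A_n\le\log^2n$ for all large young $n$.
\end{lemma}

\begin{proof}
The last statement follows from Lemma~\ref{l:young} and the Borel--Cantelli lemma. Fix $j\ge1$. The event $\{A_n=j\}$ belongs to $\mathcal F_n$. So along each residue class modulo $j$, the variables $1_{\{A_n=j\}}-\PP(A_n=j\mid\mathcal F_{n-j})$ are martingale differences. Their sum over $n<M$ in one class exceeds $M^{2/3}$ with probability at most $\exp(-M^{1/3}/2)$. Hence almost surely, for all large $M$ and all $1\le j\le\log^2M$,
\[ \#\{n<M:A_n=j\}\le CM2^{-cj}+jM^{2/3}.\]
Multiply by $1+j$ and sum over $j\ge J$. The times of age $0$ contribute at most $M$.
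\end{proof}

\begin{theorem}\label{t:levy}
Assume (\ref{q:B}). There is a $\kappa>0$ with the following property. Let $x\in\II$ satisfy $|x-r|\ge c_x(\den r)^{-2-\kappa}$ for some $c_x>0$ and all rational $r$. Then almost surely
\[ \lim_{n\to\infty}\frac1n\sum_{j=1}^n\log d_j=\int\log d_1\,d(\PP\otimes\mu)\qquad\text{and}\qquad\lim_{n\to\infty}\frac1n\log|x-\rho_n|=-\chi,\]
where $\chi=\EE\log N-2\int\log y\,d\mu(y)$. Both limits are finite. By Roth's theorem (\cite{Rot55}) this applies to every algebraic $x\in\II$.
\end{theorem}

\begin{proof}
We first show that almost surely there are only finitely many old times. Let $m$ run through the powers of $2$. By (\ref{q:GY}), (\ref{q:young}) and Lemmas~\ref{l:old} and \ref{l:tail}, there are constants $C_2$ and $C_3$, independent of $x$, such that almost surely for all large $m$ the event $\mathcal G_m$ holds, $Y_m\le C_2m$, and $[m,2m)$ contains at most $C_3$ old times. Choose $\kappa$ so that $(1+\kappa)^{C_3}\le\frac32$ and $7\kappa C_2\le c_0/2$.

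Put $S_n=\sum_{j<n}L_j$. By (\ref{q:den}) and the hypothesis on $x$ we have $q(x,\rho_n)\le c_x^{-1}2^{\kappa S_n}$. If $n$ is old and large, then $\Gamma_n(\rho_n)\le2^{-c_0n}$, so (\ref{q:quality}) gives
\begin{equation}\label{q:oldL}
L_n\le\kappa S_n-c_0n/2.
\end{equation}
An old time therefore multiplies $S_n$ by at most $1+\kappa$, and $S_{2m}\le\frac32(S_m+C_2m)$ for large $m$. It follows that $\limsup S_m/m\le3C_2$, and hence $S_n\le7C_2n$ for all large $n$. Now (\ref{q:oldL}) gives $L_n\le0$, which is false. So all large times are young.

Let $F$ be either of the functions $\log d_1$ and $\log(N_1/x^2)$. Both are integrable by the tail bound for $\mu$ at the start of Section 3, and $0\le F(R^n(\omega,x))\le2L_n$. Theorem~\ref{t:normal} applies to $\min\{F,B\}$ for each $B\in\mathbb N$. By (\ref{q:young}) and Lemma~\ref{l:tail}, the upper limit of the averages of $F-\min\{F,B\}$ along the orbit tends to $0$ as $B\to\infty$. So the averages of $F$ converge to its integral. This gives the first limit, and also $t_n/n\to\chi$. Finally, the mean value theorem and Lemma~\ref{l:dist} give $\log|x-\rho_n|=\log x_n-t_n+O(\log n)$, and $\log x_n=O(\log^2n)$ by Lemma~\ref{l:tail}.
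\end{proof}

\subsection{Exceptional points}\label{s:exceptions}
We now drop (\ref{q:B}) and show that neither the signs nor the numerators suffice on their own.

\begin{prop}\label{p:exc}
\begin{itemize}
\item[(i)] For each $b\in\mathbb N$ there is a two-point subset of $\II$ that is invariant under $T_b$ and $T_{-b}$.
\item[(ii)] For each finite $\mathcal N$ there is an $x\in\II$ such that $x_n\to0$ for every sequence of numerators in $\mathcal N$, when all signs are $1$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $y\in(0,1)$ solve $y^2+(2b-1)y=b$. It is irrational, since $4b^2+1$ is not a square. We have $b/y=2b-1+y$ and $b/(1-y)=2b+y$. So $T_b$ sends both $y$ and $1-y$ to $y$, and $T_{-b}$ sends both to $1-y$.

(ii) Let $Q$ be twice the product of the elements of $\mathcal N$, and let $x$ have regular digits $Q^2,Q^4,Q^6,\dots$. Put $y_n=T_1^nx$, so that $y_n<Q^{-2n-2}$. Define $s_0=1$ and $s_n=N_n/s_{n-1}$. Then $Q^ns_n$ is an integer and $s_n\le Q^n$. If $x_{n-1}=s_{n-1}y_{n-1}$, then $N_n/x_{n-1}=s_nQ^{2n}+s_ny_n$. By induction $x_n=s_ny_n<Q^{-n}$.
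\end{proof}

The set in (i) carries a stationary measure, and its points have bounded digits for every choice of signs. Together with Lemma~\ref{l:cases} and Theorems~\ref{t:unique} and \ref{t:normal}, this settles the case of fair signs.

\begin{cor}
Let $p=\frac12$. The following are equivalent.
\begin{itemize}
\item[(i)] $N$ takes at least two values.
\item[(ii)] Every stationary measure on $\II$ is absolutely continuous.
\item[(iii)] For every $x\in\II$, the sequence $(x_n)$ is almost surely equidistributed with respect to an absolutely continuous measure.
\end{itemize}
\end{cor}

\section{Further Questions and Comments}
The null set in Theorem~\ref{t:normal} has to depend on $x$, since for a fixed $\omega$ the digits can be chosen freely. On the other hand, almost every $\omega$ gives normal expansions that obey Theorem~\ref{t:levy} for all algebraic irrationals at once. None of this implies anything about the regular continued fraction of a given number.

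For biased signs we have needed (\ref{q:B}), and we do not know whether it can be dropped.

\begin{question}
Do the conclusions of Theorems~\ref{t:unique} and \ref{t:normal} hold for all $0<p<1$ and all non-constant $N$?
\end{question}

It would be enough to prove Proposition~\ref{p:gcd} in this generality. A counterexample cannot come from a finite invariant set, because such a set would also be invariant for $p=\frac12$. It might come from a stationary measure with infinitely many atoms, as in \cite{GK26}.

Our proof gives no rate in Theorem~\ref{t:gk}. For numbers as in Theorem~\ref{t:levy} one may hope for an exponential rate, by analogy with \cite{BFLM11}, and for a Central Limit Theorem for the digits of each individual number. It would also be of interest to find the largest admissible $\kappa$ in Theorem~\ref{t:levy}. By (\ref{q:quality}) it should be governed by the exponential rate of decay of $\Gamma_n$.

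Finally, the numerators were assumed to be integers. This is used for the full branches and, more seriously, in Proposition~\ref{p:gcd}. Is there a similar theorem for the maps $x\mapsto\pm\alpha/x$ (mod 1) with random real $\alpha$?

\end{document}
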